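\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\veps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title[Uniqueness for discrete Schr\"odinger evolutions]
{A short proof of uniqueness for discrete Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Jaming, Lyubarskii,
Malinnikova and Perfekt that a non-zero solution of the discrete Schr\"odinger
equation with bounded time-dependent potential cannot decay like
$|n|^{-\gamma|n|}$ at two different times. The proof rests on the weight
$\sqrt{n!}$, for which the relevant commutator is the identity. It covers
complex potentials and all $\gamma>1$, and it uses decay on one half-axis only.
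A variant of the argument gives the sharp constant in the decay condition.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple explanation of why a solution of a discrete
Schr\"odinger equation cannot be very well localized at two moments of time.

Hardy's Uncertainty Principle limits the simultaneous Gaussian decay of a
function and its Fourier transform. Equivalently, it limits the decay of a free
Schr\"odinger wave at two times. Escauriaza, Kenig, Ponce and Vega
\cite{EKPV1,EKPV2} extended the second formulation to equations with potentials
by real-variable methods; see \cite{FM} for a survey. We are concerned with the
lattice equation
\begin{equation}\label{eq:schrod}
\partial_t u=i(\Delta_d u+Vu),\qquad \Delta_d f(n)=f(n+1)+f(n-1)-2f(n).
\end{equation}
Throughout, $I$ is an interval containing $[0,1]$, the potential
$V:I\times\Z\to\C$ is bounded, and $u$ is a strong solution, meaning that
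$u\in C^1(I,\ell^2(\Z))$.

The main theorem of Jaming, Lyubarskii, Malinnikova and Perfekt \cite{JLMP}
states that if $V$ is real, $\gamma>(3+\sqrt3)/2$, and
\begin{equation}\label{eq:gamma}
\sum_{n\in\Z}(1+|n|)^{2\gamma(1+|n|)}\bigl(|u(0,n)|^2+|u(1,n)|^2\bigr)<\infty,
\end{equation}
then $u\equiv0$. Their proof consists of an energy estimate and two logarithmic
convexity arguments, the second of which requires delicate expansions of a
five-diagonal commutator. Fern\'andez-Bertolin and Vega \cite{FV} reached all
$\gamma>1$ and complex $V$. They derive a lower bound for $u$ from a Carleman
inequality with cut-offs in space and time. They then compare it with an upper
bound, which comes from a separate theorem \cite{F} carrying the decay
\eqref{eq:gamma} to intermediate times.

We work with the one-sided condition
\begin{equation}\label{eq:decay}
|u(0,n)|+|u(1,n)|\le C\,\frac{\sigma^n}{n!},\qquad n\ge0.
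\end{equation}
When $\gamma>1$, \eqref{eq:gamma} implies \eqref{eq:decay} for every $\sigma>0$.
Our main result, Theorem \ref{thm:main}, is that \eqref{eq:decay} with
$\sigma<1/4$ forces $u\equiv0$. It contains the two theorems above, and it
confirms the expectation in the closing remark of \cite{JLMP} that one-sided
decay with $\gamma>1$ is enough. The idea is to keep only the term $u(t,n-1)$ of
the Laplacian and to put the rest into the error. The weight $\sqrt{n!}$ turns
this term into the creation operator $B$ of the Fock space \cite{B}, and the
relation $B^*B-BB^*=1$ replaces all the commutator estimates. No cut-offs or
asymptotic expansions are needed, and at intermediate times a crude bound
suffices. The use of a commutator in this way is classical, see \cite{AN} and
\cite[Lemma 2]{EKPV1}. A Gaussian factor in time with a large parameter also
appears in \cite{EKPV1}, and weights of factorial growth appear in
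\cite{JLMP,F}.

As a complement we show in Theorem \ref{thm:sharp} that $\sigma<1/2$ suffices.
This is optimal: the free solution $i^{-n}e^{-2it}J_n(1-2t)$ from \cite{JLMP},
where $J_n$ is the Bessel function, satisfies \eqref{eq:decay} with
$\sigma=1/2$. For time-independent potentials the sharp constant was found by
means of entire functions in \cite{JLMP} (compact support), \cite{AT} (fast
decay) and \cite{LM} (bounded potentials, two-sided decay of $u$). To our
knowledge it is new for time-dependent potentials.

Section 2 contains the crude bound, and the main theorem is proved in
Section 3. Section 4 is devoted to the sharp constant and is not needed for the
main theorem.

We write $u_n(t)=u(t,n)$, $s=t-1/2$ and $K=\|V\|_\infty+4$, and a prime stands
for $\partial_t$. The symbols $\|\cdot\|$ and $\scal{\cdot,\cdot}$ refer to
$\ell^2(\{0,1,2,\dots\})$. Constants $C$ may depend on $u$, $K$ and $\sigma$,
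but not on $n$, $t$ or the parameters of the weights.

\section{A first decay estimate}

In coordinates, equation \eqref{eq:schrod} reads
\begin{equation}\label{eq:coord}
u_n'=iu_{n-1}+i(V_n-2)u_n+iu_{n+1}.
\end{equation}
The following bound (compare \cite[Lemma 3.1]{LM}) will make our series
converge.

\begin{proposition}\label{pr:crude}
If $|u_n(0)|\le C/n!$ for $n\ge0$, then, with a possibly larger $C$,
\[
|u_n(t)|\le C\,\frac{(1+Kt)^n}{n!},\qquad n\ge0,\quad 0\le t\le1.
\]
\end{proposition}

\begin{proof}
The functions $m_n(t)=\sup_{j\ge n}|u_j(t)|$ are continuous. Choose $C$ so that
$m_0\le C$ on $[0,1]$ and $m_n(0)\le C/n!$ for all $n\ge0$. By
\eqref{eq:coord}, $|u_j'|\le Km_{n-1}$ for $j\ge n$, whence
\[
m_n(t)\le \frac{C}{n!}+K\int_0^t m_{n-1}(\tau)\,d\tau .
\]
Induction on $n$ gives $m_n(t)\le C(1+Kt)^n/n!$.
\end{proof}

\section{A Carleman estimate with factorial weights}

\subsection{A differential inequality}
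Let $f=(f_n(t))_{n\ge0}$ be a sequence of $C^1$ functions such that $f_n$ and
$f_n'$ decay exponentially in $n$, uniformly on $[0,1]$. Let $A(t)$ be a matrix
with finitely many non-zero diagonals, whose entries and their derivatives are
continuous and grow at most polynomially in $n$, uniformly on $[0,1]$. Then
$D(t)=2\Re\scal{Af,f}$ may be differentiated term by term:
\[
D'=2\Re\scal{A'f,f}+2\Re\scal{f',Af}+2\Re\scal{f',A^*f}.
\]
Expanding the squares, we see that
\begin{equation}\label{eq:basic}
D'\ge 2\Re\scal{A'f,f}+\|Af\|^2-\|A^*f\|^2-\|f'-Af\|^2,
\end{equation}
because the two sides differ by exactly $\|f'+A^*f\|^2$.

\subsection{Estimate at the origin}

\begin{proposition}\label{pr:origin}
If \eqref{eq:decay} holds with $0<\sigma<1/4$, then $u(1/2,0)=0$.
\end{proposition}

\begin{proof}
For $R\ge 4K$ put
\[
f_n(t)=R^n\sqrt{n!}\;e^{-R^2s^2/8}\,u_n(t),\qquad n\ge0.
\]
By Proposition \ref{pr:crude} and \eqref{eq:coord}, $f_n$ and $f_n'$ decay
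faster than any exponential, uniformly on $[0,1]$. Define
\[
(Bf)_n=\sqrt n\,f_{n-1},\qquad A=iRB-\frac{R^2s}4,
\]
with $(Bf)_0=0$, so that $(B^*f)_n=\sqrt{n+1}\,f_{n+1}$. Equation
\eqref{eq:coord} becomes
\[
(f'-Af)_n=i(V_n-2)f_n+\frac{if_{n+1}}{R\sqrt{n+1}}
+i\delta_{n,0}\,e^{-R^2s^2/8}u_{-1},
\]
and hence $\|f'-Af\|\le K\|f\|+C$. Moreover $A'=-R^2/4$, and since the scalar
part of $A$ is real,
\[
\|Af\|^2-\|A^*f\|^2=R^2\bigl(\|Bf\|^2-\|B^*f\|^2\bigr)=R^2\|f\|^2 .
\]
Therefore \eqref{eq:basic} gives
\begin{equation}\label{eq:main}
D'\ge\Bigl(-\frac{R^2}2+R^2-2K^2\Bigr)\|f\|^2-C\ge\frac{R^2}4\,|f_0|^2-C .
\end{equation}

At $t=0$ and $t=1$ we have $s^2=1/4$, and \eqref{eq:decay} shows that both
$|f_n|$ and $R^{-1}|(B^*f)_n|$ are at most $Ce^{-R^2/32}(\sigma R)^n/\sqrt{n!}$.
At these two times, then,
\[
|D|\le2\|f\|\,\|A^*f\|
\le CR^2e^{-R^2/16}\sum_{n\ge0}\frac{(\sigma R)^{2n}}{n!}
=CR^2e^{(\sigma^2-1/16)R^2}\le C .
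\]
Integrating \eqref{eq:main} over $[0,1]$, we obtain
\[
R^2\int_0^1e^{-R^2s^2/4}|u_0(t)|^2\,dt\le C .
\]
In particular $\min_{|s|\le1/R}|u_0(t)|^2\le C/R$. Now let $R\to\infty$.
\end{proof}

\subsection{Concluding arguments}\label{ss:end}
Suppose that \eqref{eq:decay} holds with $0<\sigma<1/4$, and let $m\in\Z$. The
translate $u(t,n+m)$ solves \eqref{eq:schrod} with a translated potential. It
satisfies \eqref{eq:decay} with any $\sigma'>\sigma$ in place of $\sigma$,
because $n!/(n+m)!$ grows at most polynomially in $n$. Proposition
\ref{pr:origin} thus gives $u(1/2,m)=0$ for every $m$. As
$\|u'\|_{\ell^2(\Z)}\le K\|u\|_{\ell^2(\Z)}$, Gronwall's inequality yields
$u\equiv0$ on $I$.

Finally, if \eqref{eq:gamma} holds with $\gamma>1$, then for $n\ge0$
\[
|u(0,n)|+|u(1,n)|\le C(1+n)^{-\gamma(1+n)}\le C(n!)^{-\gamma},
\]
which implies \eqref{eq:decay} for every $\sigma>0$. We have proved the
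following.

\begin{theorem}\label{thm:main}
Let $u$ be a strong solution of \eqref{eq:schrod} with a bounded complex
potential $V(t,n)$. If \eqref{eq:decay} holds for some $0<\sigma<1/4$, then
$u\equiv0$. In particular $u\equiv0$ whenever \eqref{eq:gamma} holds for some
$\gamma>1$.
\end{theorem}

\section{A sharp uniqueness result for bounded potentials}

To reach the optimal constant we apply \eqref{eq:basic} with a different weight
and improve the decay of $u$ step by step, by averaging over a parameter. Both
this strategy and the quadratic function $y$ below are modelled on the treatment
of the continuous equation in \cite{EKPV2}. In this section we assume
\eqref{eq:decay} with $0<\sigma<1/2$.

For $0<\veps\le\veps_0=4(1+K)^2$ set
\[
y=\veps+s^2,\qquad a_n(\veps)=\int_0^1(n!)^2y^{-n}|u_n(t)|^2\,dt .
\]
Call $\veps$ \emph{admissible} if $a_n(\veps)$ decays exponentially as
$n\to+\infty$. By Proposition \ref{pr:crude}, $\veps_0$ is admissible. We shall
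twice use the binomial series
\begin{equation}\label{eq:binom}
\sum_{n\ge0}\binom{n+j}{j}x^n=(1-x)^{-j-1},\qquad 0\le x<1.
\end{equation}

\begin{lemma}\label{lem:k}
There is a constant $C$ such that, for all admissible $\veps$ and all integers
$k\ge0$,
\begin{equation}\label{eq:k}
\sum_{n\ge0}\binom{n+k}{k}a_n(\veps)\le C(k+1)(1-4\sigma^2)^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
This time let $f_n=\binom{n+k}{k}^{1/2}n!\,y^{-n/2}u_n$ for $n\ge0$, and
\[
(Bf)_n=\sqrt{n(n+k)}\,f_{n-1},\qquad (Nf)_n=nf_n,\qquad
A=iy^{-1/2}B-sy^{-1}N .
\]
Equation \eqref{eq:coord} becomes
\begin{equation}\label{eq:fk}
(f'-Af)_n=i(V_n-2)f_n+\frac{iy^{1/2}f_{n+1}}{\sqrt{(n+1)(n+1+k)}}
+i\delta_{n,0}\,u_{-1}.
\end{equation}
Since $y\le\veps_0+1/4$, it follows that $y\|f'-Af\|^2\le L(\|f\|^2+1)$, where
$L$ is independent of $k$ and $\veps$.

The norms of $f_n$ in $L^2(0,1)$ decay exponentially because $\veps$ is
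admissible. By \eqref{eq:fk}, so do those of $f_n'$. The same is then true of
$\max|f_n|$ and, by \eqref{eq:fk} again, of $\max|f_n'|$. Thus \eqref{eq:basic}
applies.

From $B^*B-BB^*=2N+k+1$ and $NB-BN=B$ we compute
\begin{align*}
y(A^*A-AA^*)&=2N+k+1-isy^{-1/2}(B-B^*),\\
\bigl(y(A+A^*)\bigr)'&=-2N+isy^{-1/2}(B-B^*).
\end{align*}
The sum of these two operators is $k+1$. Multiplying \eqref{eq:basic} by $y$ and
adding $y'D$, we therefore get
\begin{equation}\label{eq:yD}
(yD)'\ge(k+1-L)\|f\|^2-L .
\end{equation}
At $t=0$ and $t=1$ we have $y\ge1/4$, so that
$|f_n|^2\le C\binom{n+k}{k}(4\sigma^2)^n$. Since
$(n+k+1)\binom{n+k}{k}=(k+1)\binom{n+k+1}{k+1}$, \eqref{eq:binom} gives at these
two times
\[
|yD|\le C\sum_{n\ge0}(n+k+1)|f_n|^2\le C(k+1)(1-4\sigma^2)^{-k-2}.
\]
For $k\ge L$, integration of \eqref{eq:yD} now proves \eqref{eq:k}. The finitely
many smaller $k$ follow after enlarging $C$, as the left-hand side of
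\eqref{eq:k} increases with $k$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $u$ be a strong solution of \eqref{eq:schrod} with a bounded complex
potential $V(t,n)$. If \eqref{eq:decay} holds for some $0<\sigma<1/2$, then
$u\equiv0$.
\end{theorem}

\begin{proof}
Fix $q\in(4\sigma^2,1)$ and let $\veps$ be admissible. Multiply \eqref{eq:k} by
$(1-q)^k$ and sum over $k$. The right-hand side converges, so \eqref{eq:binom}
gives $\sum_nq^{-n-1}a_n(\veps)<\infty$. Since
$\sqrt q\,\veps+s^2\ge\sqrt q\,(\veps+s^2)$, we have
\[
a_n(\sqrt q\,\veps)\le q^{-n/2}a_n(\veps)=O(q^{n/2}),
\]
and $\sqrt q\,\veps$ is admissible too. Starting from $\veps_0$ we obtain
arbitrarily small admissible $\veps$. For all of them, \eqref{eq:k} with $k=0$
gives
\[
a_1(\veps)=\int_0^1\frac{|u_1(t)|^2}{\veps+(t-1/2)^2}\,dt\le C .
\]
Hence $u(1/2,1)=0$, and we finish by translation as in Subsection \ref{ss:end}.
\end{proof}

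\emph{Remark.} The proofs apply unchanged on $\Z^D$, $D\ge2$. Following
\cite{LM}, regard $u_n(t)=u(t,n,\cdot)$ as an element of $\ell^2(\Z^{D-1})$ and
read $|u_n|$ as its norm. Then \eqref{eq:coord} holds with $V_n-2$ replaced by
an operator of norm at most $K-2$, where now $K=\|V\|_\infty+4D$, and nothing
else about this term was used. In particular, the dimension-dependent threshold
for $\gamma$ in \cite{FV} can be taken equal to $1$ in every dimension.

\end{document}
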